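\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sD}{\mathsf{D}}\newcommand{\sP}{\mathsf{P}}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}\newcommand{\sF}{\mathsf{F}}
\newcommand{\sU}{\mathsf{U}}\newcommand{\sV}{\mathsf{V}}
\newcommand{\sK}{\mathsf{K}}\newcommand{\sL}{\mathsf{L}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}

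\begin{document}
\title[Derived categories of reducible Kodaira curves]
{Derived categories of reducible Kodaira curves: $t$-structures and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded $t$-structures on the derived category of any reducible, non-multiple fibre of a relatively minimal elliptic surface. Each of them is either cut out by a stability condition at an irrational slope or is, up to auto-equivalence, perverse coherent. For every fibre, multiple or not, we show that the space of stability conditions is connected and contractible. This proves a conjecture of Karube.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the bounded $t$-structures and the space of stability conditions of the derived category of a reducible Kodaira curve $C$, that is, of a reducible fibre of a relatively minimal elliptic surface.

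For irreducible curves of arithmetic genus one, both problems were solved by Burban and Kreu{\ss}ler \cite{BK}, after \cite{GKR,Br1} in the smooth case. There, a non-trivial $t$-structure is given by a phase $\theta$ and a division of the stable objects of phase $\theta$ into two sets. They also observed that reducible curves behave differently. The table lists some of the differences.
\begin{center}
\begin{tabular}{p{7.2cm}|c|c}
&irreducible&reducible\\ \hline
rigid stable objects exist&no&yes\\ \hline
points are always stable&yes&no\\ \hline
each bounded heart lies in some $\sP[\theta,\theta+1]$&yes&no\\ \hline
$\Stab$ is one orbit of $\widetilde{\mathsf{GL}}{}^+(2,\RR)$&yes&no\\ \hline
\end{tabular}
\end{center}

For cycles of projective lines, Opper \cite{Op} described the objects and auto-equivalences by means of a punctured torus. For all reducible Kodaira curves, Karube \cite{Ka} showed that one component of $\Stab(C)$ covers a hyperplane complement. He conjectured that this component is simply connected and is preserved by all auto-equivalences. In the local situation of a Kleinian singularity, $\Stab$ was studied in type $A$ in \cite{IUU}, and Shimpi \cite{Sh} classified the $t$-structures within one tilt of the perverse heart.

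Section \ref{sec:back} collects the background. In Section \ref{sec:tors} we show that torsion pairs can be separated by linear forms on the Grothendieck group. The local case, Proposition \ref{prop:tri}, is a version of a result of \cite{Sh}.

Our main result, Theorem \ref{thm:t}, is proved in Section \ref{sec:t}. It extends the classification of \cite{BK} to the bounded $t$-structures on all non-multiple fibres, including the non-reduced ones. Such a $t$-structure is either a cut of a stability condition at an irrational slope, or it becomes perverse coherent after an auto-equivalence and a contraction of some components. We prove this by reducing a width, a strategy taken from \cite{BB,HW}.

In Section \ref{sec:stab} we prove that $\Stab(C)$ is connected and contractible for every fibre (Theorem \ref{thm:stab}). Karube's conjecture follows (Corollary \ref{cor:aut}). The proof is by Morse theory in the style of \cite{BeBr}. The idea of building a height from cohomology objects, comparing it with its harmonic extension and passing to an extremal heart comes from the work \cite{OA} on Artin groups. A related convexity criterion for K3 categories is given in \cite{FLL}. No result of these two papers is used.

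We do not classify unbounded $t$-structures, nor the $t$-structures on multiple fibres.

\textbf{Notation.} We work over $\CC$. Except in Subsection \ref{sub:mult}, $i:C\to S$ is a reducible non-multiple fibre. Its reduced components are $C_j\cong\mathbb P^1$, with generic points $\eta_j$. Let $\sD=\mathsf{D^b_{coh}}(C)$. Its Grothendieck group $\Lambda$ is free, with coordinates $\chi$ and the lengths $\rk_j$ at the $\eta_j$. We write $\delta=[\cO_z]$ for the class of a closed point. The letter $Y$ denotes a connected union of components, possibly $C$. Objects supported on $Y$ form $\sD_Y$, with Grothendieck group $\Lambda_Y$.

A $t$-structure is written $(\sU,\sV)$ with $\sV=\sU^\perp$. Angle brackets denote extension closure, and ``generate'' refers to thick subcategories. Stability conditions $\sigma=(Z,\sP)$ satisfy the support property for $\Lambda$, and we always write $Z=x+iy$. Primes and indices carry over from $\sigma$ to $\sP,x,y$. Unless stated otherwise, $H^l$ and $\tau$ refer to the heart $\sA=\sP[0,1)$.

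\section{Background: stability on a Kodaira curve}\label{sec:back}

\subsection{Duality on the surface}
Put $\Ext^p_S(E,F)=\Hom(i_*E,i_*F[p])$. Both $\omega_S$ and $\cO_S(C)$ are trivial near $C$. Hence $\Ext^p_S(E,F)\cong\Ext_S^{2-p}(F,E)^*$, and there is a long exact sequence
$$\to\Hom^p(E,F)\to\Ext^p_S(E,F)\to\Hom^{p-1}(E,F)\to\Hom^{p+1}(E,F)\to.$$
So $\Hom^{\le p}(E,F)=0$ if and only if $\Ext_S^{\le p}(E,F)=0$. In particular, the relation $E\perp F$, meaning $\Hom^*(E,F)=0$, is symmetric. If $E,F$ lie in one heart, then $\Ext^p_S(E,F)=0$ for $p\notin[0,2]$, and the Euler form of $S$ is
\begin{equation}\label{eq:q}
q(E,F)=\dim\Hom(E,F)+\dim\Hom(F,E)-\dim\Ext^1_S(E,F).
\end{equation}
The form $q$ is even and positive semi-definite, with radical $R=\ZZ\delta\oplus\ZZ[\cO_C]$. We put $R_Y=R\cap\Lambda_Y$, which is $\ZZ\delta$ for $Y\ne C$. A \emph{root} is a class $\alpha\ne0$ with $q(\alpha,\alpha)\le2$. It is \emph{real} if $\alpha\notin R$. There are finitely many roots modulo $R$. By \eqref{eq:q}, the class of a stable object is a root.

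We also use the following consequence of $\dim C=1$.
\begin{enumerate}
\item[(D)] If the stalk $E_z$ has its highest cohomology in degree $l$, then $\Hom(E,\cO_z[-l])\neq0$. If it has its lowest cohomology in degree $l$, then $\cO_z[-l]$ or $\cO_z[-l-1]$ has a non-zero map to $E$.
\end{enumerate}

\begin{lemma}\label{lem:prop}
Let $\sA$ be any heart, $V\in\sA^{\ge0}$ and $E\in\sD$.
\begin{enumerate}
\item If $\Hom^{\le-l}(E,V)=0$, and $B\subset H^0V$ satisfies $H^jE\perp B$ for $j>l$, then $\Hom(H^lE,B)=0$.
\item If $\Hom^{\le1-l}(E,V)=0$, then $\Ext^1_S(H^lE,H^0V)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A map $f:H^lE\to B$ extends to $E\to B[-l]$. The composition with $B[-l]\to V[-l]$ vanishes and induces $f$ on $H^l$.

(2) Let $M=H^0V$. For degree reasons the maps
$$\Ext^1_S(H^lE,M)\to\Ext_S^{1-l}(\tau^{\le l}E,M)\to\Ext_S^{1-l}(\tau^{\le l}E,V)$$
are injective. As $\Ext_S^{\ge3}$ vanishes on $\sA$, every element of the middle term extends to $E$. So the second map has image in that of $\Ext_S^{1-l}(E,V)=0$.
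\end{proof}

\subsection{Deformation and tilting}
Consider a thick subcategory of $\sD$ whose Grothendieck group is a sublattice $\Lambda'\subset\Lambda$. Call $Z$ \emph{regular} if it kills no root of $\Lambda'$ and is injective on $(R\cap\Lambda')\otimes\RR$. Then $|Z(\alpha)|\ge c\|\alpha\|$ for all roots, locally uniformly in $Z$. By Bridgeland's deformation theorem, the stability conditions with regular central charge therefore form a covering of the space of regular $Z$; see \cite{Br1} and \cite[\S8]{Br2}. We deform $\sigma$ by lifting paths. The support property has two standard consequences.
\begin{enumerate}
\item[(F1)] For a fixed object and $\sigma'$ close to $\sigma$, the Harder--Narasimhan filtration for $\sigma'$ refines that for $\sigma$ by filtrations inside the categories $\sP(\phi)$. Only finitely many classes occur in these refinements.
\item[(F2)] Hence $\sP(0)$ and $\sP(0,1)$ are constant along a path on which the set of roots killed by $y$ is constant.
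\end{enumerate}
A subcategory is \emph{small} if only finitely many roots are classes of its objects.

\begin{lemma}\label{lem:tilt}
Let $(\sT,\sF)$ be a torsion pair in $\sP(0)$.
\begin{enumerate}
\item If $\sT$ is small, there is $\sigma'$ with $\sP'(>0)=\langle\sP(>0),\sT\rangle$ and $\sP'(0)=\langle\sF,\sT[-1]\rangle$.
\item If $\sF$ is small, there is $\sigma'$ with $\sP'(\ge0)=\langle\sP(>0),\sT\rangle$ and $\sP'(0)=\langle\sF[1],\sT\rangle$.
\end{enumerate}
In both cases $y'=y$ and $Z'=Z$ on $R\cap\Lambda'$. Moreover, $\sigma'$ is joined to $\sigma$ by a path on which $y$ changes arbitrarily little.
\end{lemma}
\begin{proof}
Let $A\in\sP(0)$ be simple with real class, and let $x'$ be the composition of $x$ with the reflection in $[A]$. Suppose that $E\in\sP(0)$ has only scalar endomorphisms and $E\not\cong A$. Then $\Hom(A,E)$ or $\Hom(E,A)$ vanishes. So $q(A,E)$ is at most the multiplicity of $A$ in $E$, and $x'(E)>0$.

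For small $t>0$, deform $Z$ linearly to $x+i(y-tx')$, then to $x'+i(y-tx')$, and then to $x'+iy$. This path is regular. Call the resulting stability conditions $\sigma_t$, $\sigma'_t$ and $\sigma'$; the last is independent of $t$. By (F2), $\sP_t(>0)=\sP'_t(>0)$. Fix an object and let $t$ be small. By (F1), the object lies in the left side exactly when it lies in $\langle\sP(>0),A\rangle$, and in the right side exactly when it lies in $\sP'(>0)$. So $\sP'(>0)=\langle\sP(>0),A\rangle$. We call this the \emph{simple tilt} at $A$.

A small $\sT\ne0$ contains such an $A$. After the simple tilt, $\langle\sP(>0),\sT\rangle=\langle\sP'(>0),\sT'\rangle$ for a torsion class $\sT'$ of $\sP'(0)$. It is contained in $\sT$ and has no object of class $[A]$. Induction gives the first formula of (1), which implies the second. Part (2) is dual.
\end{proof}

\subsection{The geometric chamber}
Let $\Omega_Y$ be the set of stability conditions on $\sD_Y$ whose heart $\sP(0,1]$ consists of the coherent sheaves, and with $Z=-\chi+\sum z_j\rk_j$, $\operatorname{Im}z_j>0$. A stability condition with $Z(\delta)=-1$ lies in $\Omega_Y$ if and only if all $\cO_z$ are stable of phase one. Indeed, (D) then shows that every stable object with phase in $(0,1]$ is a sheaf.

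Let $\Stab^\dagger_Y$ be the component of the regular locus which contains $\Omega_Y$. Let $X_Y$ be the component of its slice $Z(\delta)=-1$ which contains $\Omega_Y$, so that $\Stab^\dagger_Y=\CC\cdot X_Y$. Let $\Ob_Y$ be the closure of $\Omega_Y$ in $X_Y$. Grothendieck duality reverses phases and preserves $\Omega_Y$, so all our statements have duals.

For $\sigma\in\Ob_Y$, call $C_j\subset Y$ \emph{contracted} if $\operatorname{Im}z_j=0$. The \emph{spots} of $\sigma$ are the connected components of the union of the contracted curves, together with the closed points of $Y$ outside this union.

\begin{lemma}\label{lem:spots}
Let $\sigma\in\Ob_Y$.
\begin{enumerate}
\item $\sP(0,1)$ consists of pure one-dimensional sheaves. It contains all $\cO_{C_j}(d)$ with $C_j$ not contracted. Objects of $\sP(<1)$ have no cohomology sheaves in negative degrees.
\item $\sP(0)$ is the direct sum, over the spots $W$, of the \emph{blocks} $\sB_W=\sP(0)\cap\sD_W$. The block $\sB_W$ is a heart of $\sD_W$. Its simple objects are the Jordan--H\"older factors of $\cO_z[-1]$, for any $z\in W$. If $W$ is a curve, their classes form a base of the affine root system in $\Lambda_W$.
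\end{enumerate}
\end{lemma}
\begin{proof}
Semi-stability is a closed condition, while stability and strict inequalities for phases are open. So $\cO_z$ and $\cO_{C_j}(d)$ are semi-stable, and (1) follows. Also, a simple object of $\sP(0)$ is a shifted sheaf with $y=0$, so it is supported in one spot.

Let $\Sigma_z$ be the set of Jordan--H\"older factors of $\cO_z[-1]$. A simple $A\notin\Sigma_z$ has $q(A,A')\le0$ for all $A'\in\Sigma_z$, and $q(A,\delta)=0$. Hence $A\perp\Sigma_z$. As $\cO_z$ is indecomposable, $\Sigma_z$ is a connected component of the Ext-graph of $\sP(0)$. If $C_j$ is contracted, a shift of $\cO_{C_j}$ is an indecomposable object of $\sP(0)$ which is orthogonal to no point of $C_j$. So $\Sigma_z$ is constant on each spot $W$, and it generates $\sD_W$. For a curve $W$, its classes are a basis of $\Lambda_W$ consisting of roots with non-positive products, hence a base.
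\end{proof}

In particular, localisation at a non-contracted $\eta_j$ is $t$-exact for $\sA$.

By \cite[Theorem 1.2]{Ka} and \cite{Ar}, there are auto-equivalences $\Phi_{j,d}$ of $\sD$, the \emph{half twists}, with $i_*\Phi_{j,d}\cong T_{\cO_{C_j}(d)}i_*$. Here $T$ is the spherical twist \cite{ST}. Let $\Gamma_Y$ be generated by the shift and the half twists along components of $Y$. For $Y=C$ we add $T_{\cO_C}$ and the tensor products with line bundles.

\begin{proposition}\label{prop:models}\
\begin{enumerate}
\item $X_Y$ is the union of the sets $\beta\Ob_Y$, where $\beta$ runs over products of half twists along components of $Y$ and their inverses.
\item $\Gamma_Y$ preserves $\Stab^\dagger_Y$. If $y$ kills a non-zero element of $R_Y$, then an element of $\Gamma_Y$ moves $\sigma$ into $\Ob_Y$, up to scaling.
\item For $\sigma\in\Stab^\dagger_C$, every root is up to sign the class of a semi-stable object. The space $\Stab_C^\dagger$ is a connected component of $\Stab(C)$.
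\item If $\sigma\in X_C$ and $\beta$ is as in (1), then $\beta\cO_z\notin\sP(<1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Compare \cite{Ka}. Suppose that only $C_j$ is contracted. The simple objects of $\sP(1)$ on $C_j$ are then $A=\cO_{C_j}(d)$ and $A'=\cO_{C_j}(d-1)[1]$ for some $d$. For $z\in C_j$, the object $\Phi_{j,d}\cO_z$ is a non-split extension with subobject $A'$ and quotient $A$. By (F1) and (F2), all $\Phi_{j,d}\cO_z$, $z\in Y$, are stable on the other side of the wall $\operatorname{Im}z_j=0$. So the adjacent chamber is $\Phi_{j,d}\Omega_Y$. The walls are locally finite, and a general path crosses them one at a time.

(2) Line bundles preserve $\Omega_C$. We have $T_{\cO_C}\cO_z=I_z[1]$ and $\chi(I_z)=-1$. A non-zero subsheaf of $I_z$ with smaller ranks lies in the ideal of a divisor $0<D<C$ with finite colength, so it has $\chi\le D^2/2\le-1$. Hence all $I_z$ are stable when $\operatorname{Re}z_j=0$ for all $j$. So $T_{\cO_C}^{-1}$ sends such a $\sigma$ into $\CC\cdot\Omega_C$. Finally, $T_{\cO_C}$ and a line bundle of degree one generate $\mathsf{SL}(R)$.

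(3) If $Z(\Lambda)\subset Z(R\otimes\mathbb Q)$, the first claim follows from (2) and Lemma \ref{lem:spots}. Such $\sigma$ are dense. By the support property, the claim passes to limits in $\Stab(C)$, and it forces the limiting central charge to be regular.

(4) We may assume $\sigma\in\Ob_C$. Let $D\subset S$ be a horizontal curve through $z$, so that $i^*\cO_D\in\sP(1)$. Let $\tilde\beta$ be the product of spherical twists on $S$ corresponding to $\beta$. Then $\tilde\beta^{-1}\cO_D$ agrees with $\cO_D$ outside $C$, so its zeroth cohomology sheaf is non-zero at $z$. Hence
$$\Hom^{\le0}(i^*\cO_D,\beta\cO_z)=\Hom_S^{\le0}(\tilde\beta^{-1}\cO_D,\cO_z)\neq0.\qedhere$$
\end{proof}

We use $\beta$ to transport spots, blocks and generic stalks to any $\sigma\in X_Y$. By the proof of (1), a path which crosses only walls through $y_\sigma$ involves only half twists along contracted curves. In particular, the tilts of Lemma \ref{lem:tilt} change neither the spots nor the stalks at non-contracted generic points.

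\section{Torsion pairs and linear forms}\label{sec:tors}

\begin{lemma}\label{lem:sep}
Let $\sigma\in\Stab^\dagger_C$ be such that $y$ kills no root. Let $\sT,\sF\subset\sA$ satisfy $\Hom(\sT,\sF)=0$. Then there is a real linear form $w\ne0$ which is non-negative on the quotients of objects of $\sT$ and non-positive on the subobjects of objects of $\sF$.
\end{lemma}
\begin{proof}
By compactness of the sphere, it suffices to treat two non-zero objects $T$ and $F$. Let $x$ vary with $y$ and $x|_R$ fixed; by (F2), the heart does not change. Let $a(x)$ be the maximum of $x/y$ on non-zero quotients of $T$, and $b(x)$ its minimum on non-zero subobjects of $F$. If $a(x)\le b(x)$, take $w=a(x)y-x$. If $a-b$ has an unbounded minimising sequence $x_k$, take a limit direction of $a(x_k)y-x_k$.

Otherwise $a-b$ attains a positive minimum, at which $\phi^-(T)<\phi^+(F)$. By (F1), near this point $a$ is a maximum of finitely many linear functions. They come from semi-stable quotients $T_i$ of phase $\phi^-(T)$. Likewise, $b$ comes from semi-stable subobjects $F_j$ of phase $\phi^+(F)$. Minimality gives a convex combination $t$ of the $[T_i]/y(T_i)$ and a convex combination $f$ of the $[F_j]/y(F_j)$ with $t-f\in R\otimes\RR$.

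There are no maps between $T_i$ and $F_j$ in either direction. So $q(t,t)=q(t,f)\le0$, and $t,f\in R\otimes\RR$. Since $R$ is rational, some non-zero direct sums $T'$ of the $T_i$ and $F'$ of the $F_j$ have classes in $R$.

By Proposition \ref{prop:models}(2) we may assume $\sigma\in\Ob_C$, $F'\in\sP(1)$ and $T'\in\sP(0,1)$. Then $T'$ is a sheaf with support $C$. By \eqref{eq:q}, it is orthogonal to all subobjects of $F'$ in $\sP(1)$, hence to all Jordan--H\"older factors of $F'$. As $[F']\in R$, these include the shifts of all simple objects of some block. So $T'\perp\cO_z$ for some $z$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\sigma\in\Stab^\dagger_C$ with $y$ injective on $R$, and let $\rho\in R\otimes\RR$ satisfy $Z(\rho)=1$. If a linear form $w$ is non-positive on $\sP(0,\eps)$ or on $\sP(-\eps,0)$, then $w(\rho)<0$ or $w\in\RR y$.
\end{lemma}
\begin{proof}
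By Proposition \ref{prop:models}(3), $w\le0$ on all roots whose central charge lies in the corresponding sector. So $w(\rho)\le0$. If $w(\rho)=0$, then some $w'=w-\lambda y$ vanishes on $R$. For any real root $\alpha$, the coset $\alpha+R$ contains roots in the sector with $|y|$ arbitrarily small. Hence $w'(\alpha)\le0$. The same holds for $-\alpha$, so $w'=0$.
\end{proof}

The remaining statements of this section are proved together, by induction on the number of components of $Y$.

\begin{proposition}\label{prop:tri}
Let $Y\ne C$ and $\sigma\in X_Y$ with $y=0$. For each torsion pair $(\sT,\sF)$ in $\sP(0)$, either $\sT$ is small, or $\sF$ is small, or there is a form $w\ne0$ with $w(\delta)=0$ and $w(\sT)\ge0\ge w(\sF)$.
\end{proposition}

Given a class of objects $\sV\subset\sP(<1)$, call a block \emph{full} if each of its simple objects has a non-zero map to an object of $\sV$. Call it \emph{void} if none has. The block of a point is one or the other.

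\begin{lemma}\label{lem:greedy}
Let $\sigma\in X_Y$ with $y\ne0$. Let $\sU\subset\sP(\ge0)$ and $\sV\subset\sP(<1)$ be classes with $\Hom^{\le0}(\sU,\sV)=0$, and suppose that $\sV$ generates $\sD_Y$. For each spot $W$, one of the following can be achieved while keeping both inclusions.
\begin{enumerate}
\item[(a)] After tilts inside $\sB_W$, this block is full or void.
\item[(b)] After such tilts and a small change of $y$, some components of $W$ are no longer contracted. At their generic points, all objects of $\sV$ lie in degrees $\ge1$.
\end{enumerate}
By repetition, all blocks can be made full or void. If $\sV\subset\sP(\le0)$ at the start, this remains true.
\end{lemma}
\begin{proof}
Let $W$ be a curve. Let $\sT$ be the torsion class of those $T\in\sB_W$ with $\Hom(T,\sV)=0$, and let $\sF$ be its torsion-free class. Quotients of $H^0U$, $U\in\sU$, have no maps to $\sV$, so $\Hom(\sU,\sF)=0$. We apply Proposition \ref{prop:tri} to $W\subsetneq Y$.

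If $\sF$ is small, Lemma \ref{lem:tilt}(2) keeps the inclusions and makes the block void.

If $\sT=0$, the block is full. If $\sT\neq0$ is small, we apply Lemma \ref{lem:tilt}(1), which keeps the inclusions, and start again. This terminates. Indeed, let $\mathsf E$ consist of all $E\in\sD_W$ with $\Hom^{\le0}(E,\sV)=0$. As $\sV$ generates, $\mathsf E\subset\sP(\ge-m)$ for some integer $m\ge0$. The factors of phase $-m$ lie in $\sT[-m]$, so the tilt lowers $m$ by one. For $m=-1$ we have $\sT=0$.

In the third case, extend $w$ to $\Lambda_Y$ as a combination of the $\rk_j$ with $C_j\subset W$. Replace $y$ by $y+tw$ for a small $t>0$. By (F2), the new $\sP(0)$ and $\sP(0,1)$ do not depend on $t$. So we may apply (F1) to one object at a time, and the inclusions persist. Move the new stability condition into $\Ob_Y$ by half twists in $W$, and let $C_j\subset W$ be non-contracted. For $d\gg0$, the sheaf $\cO_{C_j}(-d)$ has phase in $(0,\frac12)$. As $x$ is unchanged, it lies in the old block, and $w$ is positive on its non-zero quotients there. So it lies in $\sT$ and has no maps to $\sV$. By Lemma \ref{lem:spots}(1), the objects of $\sV$ therefore lie in degrees $\ge1$ at $\eta_j$.

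Finally, an object of $\sP(<1)$ lies in $\sP(\le0)$ exactly when it lies in degrees $\geq1$ at all non-contracted generic points.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\sigma\in X_Y$ and $\sV\subset\sP(\le0)$, and let $\sB$ be a full block. If $\Hom^{\le0}(E,\sV)=0$, then $\Hom^{\le0}(E,\sB)=0$.
\end{lemma}
\begin{proof}
Choose a finite sum $V$ of objects of $\sV$ such that all simple $A\in\sB$ embed into $H^0V\in\sP(0)$. Let $l\ge0$, suppose that $H^jE\perp\sB$ for $j>l$, and put $T=H^lE$. By Lemma \ref{lem:prop}(1), $\Hom(T,\sB)=0$. If $l\ge1$, Lemma \ref{lem:prop}(2) then gives $\Ext^1_S(T,A)=0$, so $q(T,A)\ge0$ for all $A$. A positive combination of all the $[A]$ equals $-\delta$. So equality holds, and $T\perp\sB$. Descending induction on $l$ finishes the proof.
\end{proof}

A $t$-structure on $\sD_Y$ is \emph{parabolic} if, after applying an element of $\Gamma_Y$, localisation at some $\eta_j\in Y$ is $t$-exact up to a shift.

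\begin{proposition}\label{prop:rat}
Let $(\sU,\sV)$ be a bounded $t$-structure on $\sD_Y$ which is not parabolic. Let $\sigma\in X_Y$ satisfy $y\ne0$ and $\sV\subset\sP(\le0)$. Then there are $\sigma'\in X_Y$ with $y'\neq0$ and $\eps>0$ such that
$$\sV\subset\sP'(<-\eps),\qquad \sU\cap\sP(\ge0)\subset\sP'(\ge0).$$
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:greedy} to $\sU\cap\sP(\ge0)$ and $\sV$. We may assume that the result $\sigma'$ lies in $\Ob_Y$. At every non-contracted $\eta_j$, the objects of $\sV$ lie in degrees $\ge1$. As the $t$-structure is not parabolic, some $U_j\in\sU$ has its highest cohomology at $\eta_j$ in degree $1$.

Every spot meets some non-contracted $C_j$ in a point $z$. If its block were full, Lemma \ref{lem:full} would give $\Hom^{\le0}(U_j,\cO_z[-1])=0$, contrary to (D). So all blocks are void, and $\sV\subset\sP'(<0)$. Hence each $V\in\sV$ lies in degrees $\ge1$, and the sheaf $\mathcal H^1(V)$ has no zero-dimensional subsheaf.

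For $d\gg0$ there is a map $U_j\to\cO_{C_j}(d)[-1]$ which is non-zero on $\mathcal H^1$ at $\eta_j$, because the derived restriction of $U_j$ to $C_j$ splits. Composing with it shows that $\Hom(\cO_{C_j}(d)[-1],\sV)=0$. This vanishing also holds for contracted $C_j$ and $d\gg0$, since then $\cO_{C_j}(d)[-1]\in\sP'(0)$.

Suppose that $V\in\sV$ has $\phi^+(V)>-1$, and let $F[-1]$ be a stable subobject of its top factor. Then $F$ is a pure sheaf which receives no maps from the $\cO_{C_j}(d)$ with $d\geq d_0$. So $H^0(F\otimes L^{-1})=0$ for a fixed, sufficiently ample line bundle $L$. This gives $\chi(F)\le c\sum\rk_jF$. There are finitely many roots modulo $R$, so $\sum\rk_jF\le c'y'(F)$. The constants are independent of $V$. Hence the phase of $F$ is bounded away from $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
Suppose that neither class is small, and put $\sU=\langle\sP(>0),\sT\rangle$. If this $t$-structure is parabolic, then $\pm\rk_j$, transported by an element of $\Gamma_Y$, is non-negative on its heart $\langle\sF[1],\sT\rangle$. It can serve as $w$. Suppose it is not parabolic.

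Perform simple tilts at objects of $\sT$, as in the proof of Lemma \ref{lem:tilt}. Two forms with the same sign on $\delta$ have different signs on only finitely many roots. As $\sT$ is not small, the process does not stop. It produces forms $x_k$ which are positive on $\sF\setminus0$, satisfy $x_k(\delta)=-1$, and differ in sign from $x$ on at least $k$ roots. This sequence is unbounded. Let $-y_1$ be a limit direction of it, so that $y_1(\delta)=0$ and $y_1(\sF)\le0$.

Deform $Z$ to $x+iy_1$. Then $\sP(0)=\sP_1(-\frac12,\frac12)$ and $\sV\subset\sP_1(\le0)$. Proposition \ref{prop:rat} gives $\sF\subset\sP'[-1,-\eps)$. So $-\operatorname{Im}(e^{i\pi\eps}Z')$ is positive on $\sF\setminus0$ and on $\delta$. On the other hand, $x$ is positive on $\sF\setminus0$ and negative on $\delta$. Hence $\sF$ is small, a contradiction.
\end{proof}

\section{Description of the bounded $t$-structures}\label{sec:t}

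We first construct the perverse coherent $t$-structures, following \cite{AB}. Let $\sigma\in\Ob_C$. A \emph{perversity} is an integer-valued function $p$ on the points of the scheme $C$ which is constant on each spot and satisfies
\begin{equation}\label{eq:cousin}
p(\eta_j)\le p(W)\le p(\eta_j)+1
\end{equation}
whenever a spot $W$ meets a non-contracted component $C_j$. Taking cohomology for the heart $\sP(0,1]$, we put
$$\sU(\sigma,p)=\{E\in\sD\mid p\ge l\text{ on the support of }H^lE\text{ for all }l\}.$$
If nothing is contracted, $H^l$ is ordinary cohomology.

\begin{proposition}\label{prop:perv}
$\sU(\sigma,p)$ is the aisle of a bounded $t$-structure.
\end{proposition}
\begin{proof}
The heart $\sP(0,1]$ is Noetherian, because $y$ takes a discrete set of values on it; see \cite[Proposition 5.0.1]{AP}. Each of its objects is a direct sum of two parts. One lies in $\sP(1)$. The other is supported on the non-contracted $C_j$ with $\rk_j>0$ and the spots which meet them. Hence the objects supported in $\{p\ge l\}$ form a Serre subcategory $\sA_l$.

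An object with $\rk_j>0$, for $C_j$ non-contracted, receives a non-zero map from $\cO_{C_j}(-d)$ with $d\gg0$. By \eqref{eq:cousin}, an object with no non-zero subobject in $\sA_l$ therefore has support disjoint from $\{p\ge l+1\}$.

Let $\sV$ consist of those $E$ for which no $H^lE$ has a non-zero subobject in $\sA_l$. For $E\in\sV$ and $T\in\sA_l$ we have $T\perp\tau^{<l}E$, so $\Hom(T[-l],E)=0$. Given $E\notin\sV$, take the least $l$ for which the maximal subobject $T\in\sA_l$ of $H^lE$ is non-zero. Again $T\perp\tau^{<l}E$, so the inclusion lifts to $T[-l]\to E$. Passing to the cone replaces $H^lE$ by $H^lE/T$ and changes no other cohomology. Finitely many such steps give the truncation triangle. Boundedness holds because $p$ is bounded.
\end{proof}

\begin{proposition}\label{prop:irr}
A bounded $t$-structure $(\sU,\sV)$ on $\sD_Y$ is parabolic, or $\sU=\sP(>0)$ for some $\sigma\in\Stab^\dagger_Y$ with $y$ injective on $R_Y$.
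\end{proposition}
\begin{proof}
Assume that it is not parabolic. The \emph{width} of $\sigma$ is $\sup\phi^+(\sV)-\inf\phi^-(\sU)$. It is finite, because every sheaf is an iterated extension of cones, or their shifts by $-1$, of maps between sums of the finitely many sheaves $\cO_{C_j}$ and $\cO_{C_j}(-1)$.

\emph{Step 1. If some width is less than $n+1$, for an integer $n\ge0$, then there is $\sigma$ with}
\begin{equation}\label{eq:width}
y\neq0,\qquad\sV\subset\sP(\le0),\qquad\sU\subset\sP(\ge-n).
\end{equation}
After a rotation, $y$ kills no root, $\sU[n]\subset\sP(>\eps)$ and $\sV\subset\sP(<1-\eps)$, with $0<\eps<\frac12$. The classes $H^0(\sU[n])\cup\sP(1-\eps,1)$ and $H^0(\sV)\cup\sP(0,\eps)$ have no maps from the first to the second. We claim that there is $w\neq0$ as in Lemma \ref{lem:sep} such that the segment from $Z$ to $-w+iy$ is regular.

For $Y=C$, we have $w\notin\RR y$, so Lemma \ref{lem:rigid} gives $w(\rho)<0$, and the claim follows. For $Y\ne C$, every such segment is regular. Deforming $x$ to $0$ shows that $\sA$ is a shift of a heart as in Proposition \ref{prop:tri}. That proposition, together with Lemma \ref{lem:tilt} in the small cases, provides $w$. In both cases, deforming to $-w+iy$ and rotating by $\frac12$ gives \eqref{eq:width}.

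\emph{Step 2.} Choose $n\ge0$ minimal such that \eqref{eq:width} can be satisfied. Suppose that $y$ is not injective on $R_Y$. We may assume $\sigma\in X_Y$, and Proposition \ref{prop:rat} gives $\sigma'$ of width less than $n$. For $n\ge1$ this contradicts Step 1. For $n=0$ it forces $\sP'(-\eps,0)=0$, contrary to Lemma \ref{lem:spots}(1).

So $y$ is injective on $R_Y$, and it kills only finitely many roots. Apply both parts of Lemma \ref{lem:tilt} to $\sT=\sU\cap\sP(0)$. We get $\sigma'$ and $\sigma''$ with
$$\sP'(>0)=\sP''(\ge0)=\sU\cap\sP(\ge0).$$
If $n=0$, we are done.

\emph{Step 3.} Let $n\ge1$, and take cohomology for $\sA'=\sP'(0,1]=\sP''[0,1)$. Then $\sU[n]\subset\sA'^{\le0}$ and $\sV\subset\sA'^{\ge1}$. If $y(H^1V)=0$ for all $V\in\sV$, then $\sV\subset\sP''(\le-1)$, and $\sigma''$ has width at most $n-1$. This is impossible. So some $F=H^1V$ has $y(F)>0$. As $n\ge1$, there are no maps from $H^0(\sU[n])$ to $F$.

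By minimality, $\sigma'$ has width at least $n$. So there are $\sigma'$-stable quotients $T_k$ of objects of $H^0(\sU[n])$ whose phases tend to $0$. They represent infinitely many roots. Hence the directions of the $[T_k]$ converge to that of a vector $\rho\in R_Y\otimes\RR$ with $Z(\rho)=1$. For $Y\ne C$ there is no such vector, so $Y=C$.

Choose a small general $\eps$ with $F\in\sP''(<1-\eps)$. Apply Lemma \ref{lem:sep} in the heart $\sP''(-\eps,1-\eps)$ to the class $\{F\}\cup\sP''(-\eps,0)$ and its left orthogonal. The resulting $w$ is non-positive on $F$ and on $\sP''(-\eps,0)$, so it is not a multiple of $y$. By Lemma \ref{lem:rigid}, $w(\rho)<0$. But $T_k$ is an extension of an object of that left orthogonal by an object of $\sP''(-\eps,0)[1]$. So $w(T_k)\ge0$ for all $k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:t}
The aisles of the bounded $t$-structures on $\mathsf{D^b_{coh}}(C)$ are precisely the following.
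\begin{enumerate}
\item The categories $\sP(>0)$, where $\sigma\in\Stab_C^\dagger$ and $\operatorname{Im}Z$ is injective on $R$.
\item The categories $\Phi\,\sU(\sigma,p)$, where $\Phi\in\Gamma_C$, $\sigma\in\Ob_C$ and $p$ is a perversity.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{prop:perv} and \ref{prop:irr}, it remains to treat a parabolic $(\sU,\sV)$. After applying an element of $\Gamma_C$, localisation at some $\eta_j$ is $t$-exact up to a shift $p(\eta_j)$. The $t$-structure then restricts to the kernel of this functor. It is determined by this restriction and by $p(\eta_j)$. Indeed, $E\in\sU$ if and only if $E$ lies in degrees $\le p(\eta_j)$ at $\eta_j$ and has no maps to the objects of $\sV$ in the kernel.

The kernel is the direct sum of the $\sD_W$, where $W$ runs over the connected components of the union of the other curves and over the remaining closed points. There are three cases.
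\begin{itemize}
\item If $W$ is a point, the restricted $t$-structure is a shift of the standard one. This is because $\Hom(E,F)\neq0$ for non-zero $E,F\in\sD_W$ whenever the highest degree of $E$ is the lowest degree of $F$.
\item If $W$ is a curve and the restriction is parabolic, we repeat the procedure on $W$. Half twists in $W$ affect neither the other summands nor the generic points already chosen.
\item Otherwise Proposition \ref{prop:irr} applies on $W$. Rotate slightly and deform $x$ to $0$. This shows that, after half twists in $W$, the heart is $\sP_W(1)[-p(W)]$ for an integer $p(W)$ and some $\sigma_W\in\Ob_W$ with $y_W=0$.
\end{itemize}
In the end we have a function $p$ and disjoint curves $W$. Choose $\sigma\in\Ob_C$ which restricts to the $\sigma_W$ and contracts nothing else.

Let a spot $W$ meet a non-contracted $C_j$ in $z$. The heart of $\sU$ contains $\cO_z[-p(W)]$. It also contains an object which is non-zero at $\eta_j$ in degree $p(\eta_j)$. There are no maps of negative degree between these two objects, so (D) gives \eqref{eq:cousin}. Thus $p$ is a perversity. At each stage of the procedure, $\sU(\sigma,p)$ has the same data as $\sU$. So they are equal.
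\end{proof}

\begin{corollary}\label{cor:conn}
$\Stab(C)=\Stab^\dagger_C$.
\end{corollary}
\begin{proof}
Every component contains some $\sigma_1$ for which the only roots killed by $y_1$ are the multiples of $\delta$. Apply the theorem to $\sP_1(>0)$. In case (1), $y_1$ is non-negative on $\sP(0,\eps)$ and non-positive on $\sP(-\eps,0)$. By Lemma \ref{lem:rigid} it is a multiple of $y$, which is impossible.

So after applying an element of $\Gamma_C$ we have $\sP_1(>0)=\sU(\sigma,p)$. The heart contains $\cO_{C_j}(d)[-p(\eta_j)]$ for all $d$ if $C_j$ is not contracted. Hence $y_1(\delta)=0$. Then $y_1$ kills the simple objects of all blocks. As it kills no real root, nothing is contracted. Each $\cO_z[-p(z)]$ is now stable of phase one, so all $p(z)$ have the same parity. By \eqref{eq:cousin} and the connectedness of $C$, they are equal. Thus $\sigma_1\in\CC\cdot\Omega_C$.
\end{proof}

\section{The space of stability conditions}\label{sec:stab}

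We prove that $X_Y$ is contractible, first for $Y\ne C$ and then for $Y=C$, by the same argument. We need the case of finite root systems, which is known \cite{QW}. Here is a short proof.

\begin{lemma}\label{lem:ade}
Let $\mathsf N\subset\sD$ be a thick subcategory whose Grothendieck group is the lattice of a finite root system in $\Lambda$. Then every component of the regular locus in $\Stab(\mathsf N)$ is contractible.
\end{lemma}
\begin{proof}
Rotating slightly and deforming $x$ to $0$ turns any heart $\sP(0,1]$ into a single slice. So it has finite length, and its simple objects give a base. By Lemma \ref{lem:tilt}, each of its torsion pairs is strictly separated by a linear form.

Let $G$ be the sum of the simple objects of one such heart, and put $O_n=\{\sigma\mid G\in\sP(0,n+1)\}$. Then $O_0$ is a product of half-planes, and every compact set can be rotated into some $O_n$.

Let $\sigma\in O_n$ with $n\geq1$. Put $T=H^0G$ and $F=H^{-n}G$, so that $\Hom(T,F)=0$. Consider the forms $x'$ which are negative on the non-zero objects of $\sP(1)$ and the non-zero quotients of $T$, and positive on the non-zero subobjects of $F$. They form a non-empty convex set. They are exactly the forms for which the segment from $Z$ to $x'+iy$ is regular and leads to $G\in\sP'(\frac12,n+\frac12)$. This condition is open in $\sigma$. A partition of unity and a rotation therefore deform $O_n$ into $O_{n-1}$.
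\end{proof}

\subsection{A simplicial model}
For $Y=C$, let $X=X_C$ and $\EE=\{y\mid y(\delta)=0,\ y(\cO_C)=1\}$. For $Y\ne C$, let $X$ be $X_Y$ rotated so that $Z(\delta)=i$, and let $\EE=\{y\mid y(\delta)=1\}$. Normalising $y$ gives a map $X\to\EE$. The form $q$ makes $\EE$ a Euclidean space, and the real roots cut it into the simplices of an affine Coxeter complex.

If $Y\ne C$, the heart $\sA$ is a shift of a block, so it has finite length and its simple objects give a base. In this case we regard $\sP(0)$ as a single block. All its torsion classes are small. So the proof of Lemma \ref{lem:greedy} allows us to make it full or void, as we wish.

Define a complex $\Delta$ over $\EE$ as follows. A simplex $\kappa$ is a simplex of $\EE$ together with a connected component $X_\kappa$ of the preimage in $X$ of its open star. Face relations are reverse inclusions. A \emph{lift} of $\kappa$ is a $\sigma\in X_\kappa$ with $y$ in the interior of the given simplex of $\EE$.

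\begin{lemma}\label{lem:nerve}
Each $X_\kappa$ is contractible. Hence $X$ and $\Delta$ are weakly homotopy equivalent.
\end{lemma}

Before the proof we introduce some functions on $\Delta$. A point $u$ of a closed simplex $\kappa$ defines a linear form. For $\sigma\in X_\kappa$, this form is non-negative on $\sA$ and kills every root killed by $y$. By (F1), the number
$$h^l_u(E)=u(H^lE)\ge0$$
is therefore independent of $\sigma\in X_\kappa$. As a function of $u$, it is affine on each simplex. Its values at vertices are rational, with bounded denominators.

\begin{proof}[Proof of Lemma \ref{lem:nerve}]
For $Y\ne C$, restrict the stability conditions in $X_\kappa$ to the category of objects with $h^l_u=0$ for all $l$ and all $u\in\kappa$. Lemma \ref{lem:ade} applies to this category. For $Y=C$, restrict them to the $\sD_W$, where $W$ runs over the spots of a lift which are curves. This maps $X_\kappa$ to $\prod X_W$, which is contractible by the case $Y\ne C$.

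In both cases, only the roots killed by $\kappa$ impose conditions on the central charges of $X_\kappa$. So restriction is a homotopy equivalence on the spaces of central charges. Thus the connected covering $X_\kappa$ maps onto a contractible covering of the same base, and it is contractible. The last claim follows from McCord's theorem \cite[Theorem 6]{Mc}, applied to the map from $X$ to the poset of simplices.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $G$ generate $\sD_Y$ and lie in $\sA'$ for some $\sigma'\in X$. Let $a\le0\le b$. If $h^l_u(G)=0$ for all $l\notin[a,b]$ and $u\in\kappa$, then $\kappa$ has a lift with $G\in\sP[-b,1-a)$.
\end{lemma}
\begin{proof}
Suppose that a lift has $G\in\sP[-r,s]$, with integers $r\ge0$ and $s\ge1$. We claim that another lift has $G\in\sP[-r,s)$. Apply Lemma \ref{lem:greedy} to $\{G[r]\}$ and $\{G[-s]\}$. For $Y\ne C$ we make the block void. For $Y=C$, no block can end up full. Otherwise, since $G[-s]\in\sP'(<0)$, Lemma \ref{lem:full} would put some $\beta\cO_z[-1]$ into $\sP'(<0)$, contrary to Proposition \ref{prop:models}(4). So $G\in\sP[-r,s)$ for a lift of a simplex containing $\kappa$.

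To return to $\kappa$, add a large multiple of $y$ to $x$, so that all $H^lG$ lie in $\sP[0,\frac12)$. Make $x$ general, and move $y$ linearly into $\kappa$. By (F2), applied at the phases $0$ and $\frac12$, these objects stay in $\sP[0,\frac12)$, even at the end point. This proves the claim.

If $s>1-a$, then $h^{1-s}=0$ gives $G\in\sP[-r,s-1]$, and we can repeat. Dually, if $r>b$, we can pass to $\sP(-r,s]$ and then to $\sP[1-r,s]$. Now first reduce $r$ to $b$, and then reduce $s$.
\end{proof}

To each $\sigma\in X$ we attach a generator $G_\sigma\in\sA$. For $Y\ne C$ it is the sum of the simple objects of $\sA$. For $\sigma\in\Ob_C$ it is the sum of the simple objects of $\sP(0)$ with real class and of $\cO_{C_j}\oplus\cO_{C_j}(-1)$ for all non-contracted $C_j$. It has the following property.
\begin{equation}\label{eq:close}
\text{If a heart $\sA'$ contains $G_\sigma$, then }\sA\subset\sA'^{[-1,1]}\text{ and }\sA'\subset\sA^{[-1,1]}.
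\end{equation}
Indeed, sheaves are filtered by points and by line bundles on components. On a non-contracted $C_j$ these are cones, or shifted cones, of maps between sums of $\cO_{C_j}$ and $\cO_{C_j}(-1)$. On a contracted one they lie in $\sB_W$ or $\sB_W[1]$. This gives the first inclusion, and the second follows by orthogonality.

\begin{lemma}\label{lem:id}
Let $u,u'\in\Delta$ lie over the same point of $\EE$. Let $\sigma,\sigma'$ be lifts of simplices containing $u,u'$. If $h^l_u(\sA')=0=h^l_{u'}(\sA)$ for $|l|\ge2$, then $u=u'$.
\end{lemma}
\begin{proof}
Let $E\in\sA'$. The hypothesis gives $h^l_{u'}(\tau^{\ge1}E)=0$ for $l<0$. It also gives this for $l>0$, by the triangle $\tau^{\le0}E\to E\to\tau^{\ge1}E$. So $0\le u(\tau^{\ge1}E)=-h^1_u(E)$, and $h^1_u(E)=0$. Dually $h^{-1}_u(E)=0$. Hence $h^l_u=h^l_{u'}$ on all objects.

Now choose new $\sigma,\sigma'$ which lift the smallest simplices containing $u,u'$, with $y=y'=u$. By Lemma \ref{lem:lift} we may assume $G_{\sigma'}\in\sA$. Then $x$ is positive on the simple objects of $\sP'(0)$. So $x$ and $x'$ have the same sign on every root killed by $y$, and by (F2) we may assume $Z=Z'$.

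For $E\in\sA'$, \eqref{eq:close} and the triangle above show that $(H^1E)[-1]\in\sA'$. Since $H^1E\in\sA$ and $Z=Z'$, this object is zero. Similarly $H^{-1}E=0$. Thus $\sigma=\sigma'$.
\end{proof}

In particular, a simplex of $\Delta$ is determined by its vertices.

\subsection{The height function}
Fix a lift $\sigma_0$ of a simplex of maximal dimension, and put $G=G_{\sigma_0}\in\sP_0(0,1)$. For $a\le0\le b$, let $\Delta[a,b]$ be the full subcomplex on the vertices $v$ with $h^l_v(G)=0$ for $l\notin[a,b]$. These subcomplexes exhaust $\Delta$.

The complex $\Delta[0,0]$ is the closed simplex of $\sigma_0$. Indeed, a point of $\Delta[0,0]$ is non-negative on the summands of $G$, so it lies over that simplex. Lemma \ref{lem:lift}, \eqref{eq:close} and Lemma \ref{lem:id} then apply.

Fix $a<0\le b$. From now on all simplices and links are taken in $\Delta[a,b]$. Put
$$V=G[a],\qquad N=G[b],\qquad h(u)=h^0_u(V).$$
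Then $\Hom^{\le0}(N,V)=0$, and $\{h=0\}=\Delta[a+1,b]$. For a simplex $\kappa$, let $\bar h_\kappa$ be the affine function on $\EE$ which equals $h$ on $\kappa$ and is constant in the orthogonal directions. Let $\operatorname{Lk}^-(\kappa)$ be the full subcomplex of the link on the vertices $v$ with $h(v)<\bar h_\kappa(v)$. We call $\kappa$ \emph{balanced} if $\operatorname{Lk}^-(\kappa)$ is empty.

\begin{lemma}\label{lem:bal}
A balanced simplex $\kappa$ has a lift with $V\in\sA^{\ge0}$ and the following properties.
\begin{enumerate}
\item $\sP(0)=\sL\oplus\sK$ and $H^0V=M\oplus M_0$, where $M_0\in\sK$ and $\sK$ is orthogonal to $\sL$ and to $M$. Every simple object of $\sL$ embeds into $M$.
\item There are $k\geq1$ and $B\subset M^k$ with $M^k/B\in\sL$ and $u(B)=k\bar h_\kappa(u)$ for all $u\in\EE$.
\item Every simple object of $\sP(0)$ embeds into $B$ or is orthogonal to $B$.
\end{enumerate}
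\end{lemma}
\begin{proof}
By Lemma \ref{lem:lift}, some lift has $N\in\sP(\ge0)$ and $V\in\sP(<1)$. We apply Lemma \ref{lem:greedy} to $\{N\}$ and $\{V\}$.

(1) If $Y\ne C$, make $\sP(0)$ full and put $\sK=0$. Let $Y=C$. Call a spot \emph{active} if it meets a non-contracted component on which $H^0V$ has positive rank. By (D), its block is never void.

Case (b) of Lemma \ref{lem:greedy} cannot occur for an active spot $W$, as it would give a vertex $v$ of the link with $h(v)=0<\bar h_\kappa(v)$. To see the inequality, write $\bar h_\kappa(u)=u(\sum d_j[\cO_{C_j}])$. The $d_j$ for non-contracted $C_j$ are the ranks of $H^0V$. The others are determined by $C_i\cdot\sum d_jC_j=0$ for all contracted $C_i$. The inverse Cartan matrix of $W$ has positive entries, so $d_i>0$ on $W$. Finally, $\bar h_\kappa$ is invariant under the Weyl group of $W$.

So all active blocks can be made full. Let $\sL$ be their sum, and $\sK$ the sum of the other blocks. Then $H^0V$ splits according to supports.

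(2) Replace $y$ by $y'=y+q(\lambda,\cdot)$, where $\lambda$ is a small real combination of classes of $\sL$. The factor of $N$ of phase zero lies in $\sK$, since $\Hom(N,V)=0$. So by (F1) the resulting point lies in $\Delta[a,b]$, and its height is
$$\max\{y'(M')\mid M'\subset M,\ M/M'\in\sL\}.$$
As $\kappa$ is balanced, this is at least $h(y)$. Thus $\max q(\lambda,M')\ge0$ for every $\lambda$. Only finitely many classes $[M']$ occur. So some direct sum $B$ of $k\ge1$ such subobjects has $q(B,\cdot)=0$ on $\sL$. Also $B\perp\sK$. Hence $u\mapsto u(B)$ is constant orthogonally to $\kappa$, and it equals $kh$ on $\kappa$.

(3) A direct sum of objects as in (2) is again such an object. Their simple quotients in $\sP(0)$ belong to the finite set of Jordan--H\"older factors of the phase zero part of $M$. Choose $B$ so that as many members of this set as possible embed into it. Suppose that a simple $A\in\sL$ neither embeds into $B$ nor is orthogonal to it. As $q(A,B)=0$, there is an epimorphism $B\to A$, with kernel $K$. A copy of $A$ in $M^k$ meets $B$ trivially. So $K\oplus A\subset M^k$ also satisfies (2), and $B\oplus K\oplus A$ contradicts our choice.
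\end{proof}

Fix a simplex $\kappa_0$ and an interior point $u_0$. For $\kappa\supseteq\kappa_0$, let $-w_\kappa$ be the gradient of $\bar h_\kappa-\bar h_{\kappa_0}$. We call $\kappa$ \emph{critical} if $w_\kappa\neq0$ and $u_0+\eps w_\kappa$ is interior to $\kappa$ for small $\eps>0$.

\begin{lemma}\label{lem:key}
Let $\kappa\supseteq\kappa_0$ be balanced, and either critical or with $w_\kappa=0$. Choose $\sA$ and $B$ as in Lemma \ref{lem:bal}. Let $\sA'$ belong to a lift of any simplex containing $\kappa_0$, with $V\in\sA'^{\ge0}$. Then for $E\in\sA'^{\le0}$:
\begin{enumerate}
\item for $l\ge2$ we have $H^lE\perp B$, and $H^lE\in\sP(0)$ if $\kappa$ is critical;
\item the map $\Hom(E,B)\to\Hom(E,V^k)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\in\sA$ with $u_0(T)=0$. Then $[T]$ is a sum of roots killed by $\kappa_0$, on which the gradient of $\bar h_{\kappa_0}$ vanishes. Hence
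\begin{equation}\label{eq:grad}
-q(T,B)=k\,w_\kappa(T)\ge0.
\end{equation}
This applies to $T=H^lE$ for $l\ge1$, because $h^l_{u_0}(E)=0$.

Next, if $\Hom(T,B)=0$, then every quotient $I\in\sP(0)$ of $T$ is orthogonal to $B$. Indeed, a simple quotient of $I$ does not embed into $B$, so it is orthogonal to $B$ by Lemma \ref{lem:bal}(3). The kernel again has no maps to $B$, and we use induction on the length. Put $Q=(H^0V)^k/B\in\sP(0)$. It follows that every composition $T\to Q\to B[1]$ vanishes. Hence $\Ext^1_S(T,B)$ injects into $\Ext^1_S(T,(H^0V)^k)$.

(1) We have $\Hom^{<0}(E,V)=0$. Let $l\ge1$, suppose that $H^jE\perp B$ for $j>l$, and put $T=H^lE$. Lemma \ref{lem:prop}(1) gives $\Hom(T,B)=0$. If $l\ge2$, Lemma \ref{lem:prop}(2) and the previous paragraph give $\Ext^1_S(T,B)=0$. By \eqref{eq:q} and \eqref{eq:grad}, $T\perp B$ and $w_\kappa(T)=0$. This proves (1), and also $\Hom(H^1E,B)=0$.

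(2) The cone of $B\to V^k$ lies in $\sA^{\ge0}$ and has $H^0=Q$. So a map in the kernel factors through $\tau^{\ge1}E$, by a map whose restriction to $(H^1E)[-1]$ factors through $Q[-1]\to B$. That restriction vanishes, as we have seen. By (1), the map itself vanishes.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\kappa,\kappa'\supseteq\kappa_0$ be balanced, and let $\kappa$ be critical. If $\kappa'$ is critical or $w_{\kappa'}=0$, then $\kappa=\kappa'$.
\end{proposition}
\begin{proof}
Take the data of Lemma \ref{lem:bal} for both simplices, with primes for $\kappa'$. Put $w=w_\kappa$, $w'=w_{\kappa'}$ and $u=u_0+\eps w$. By Lemma \ref{lem:key}(1) for $\kappa$, we have $u(H^lB')=0$ for $l\ge2$. By Lemma \ref{lem:key}(2) for $\kappa'$, the map $\Hom(E,B')\to\Hom(E,V^{k'})$ is injective for all $E\in\sA^{\le0}$. So $B'\in\sA^{\ge0}$ and $H^0B'\subset(H^0V)^{k'}$. Therefore
\begin{equation}\label{eq:sub}
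k'\bar h_{\kappa'}(u)=u(B')=u(H^0B')-u(H^1B')\le k'h(u).
\end{equation}
This says $(w',w)\ge(w,w)>0$. So $\kappa'$ is critical. By symmetry $w=w'$, and equality holds in \eqref{eq:sub}.

Equality means that $H^1B'$ and $(H^0V)^{k'}/H^0B'$ lie in $\sP(0)$. Apply Lemma \ref{lem:prop}(1) to the subobject $M$. By descending induction on $l\geq1$, the object $H^lB'$ has no maps to $M$, so it lies in $\sK$. Also $H^0B'$ is the direct sum of an object of $\sK$ and of some $B_1\subset M^{k'}$ with quotient in $\sL$. As $B_1\perp\sK$, we get $B'\cong B_1\oplus B_2$, with $B_2$ in the thick subcategory generated by $\sK$. Since $w=w'$, the form $q(B',\cdot)$ is proportional to $q(B,\cdot)$, and it vanishes on $\sK$. So $q(B_2,B_2)=0$, and $q(B_1,\cdot)=q(B',\cdot)$.

Let $F\in\sA^{\le0}$ and $F_1=\tau'^{\ge2}F$. By Lemma \ref{lem:key}(1) for $\kappa'$, we have $F_1\perp B_1$. Lemma \ref{lem:prop}(2), with $B_1$ in place of $V$, gives $q(H^lF_1,B_1)\ge0$ for all $l$. Since $u_0(H^lF_1)=0$, \eqref{eq:grad} shows that $h^l_u(F_1)=0$ for all $l$.

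Now let $E\in\sA'$, and write $\tau^{\le-2}E=F[2]$. The map $F[2]\to E$ factors through $F_1[2]$, so $h^l_u(E)=0$ for $l\le-2$. The same holds for $l\ge2$ by Lemma \ref{lem:key}(1). By symmetry, Lemma \ref{lem:id} applies to the points $u_0+\eps w$ of $\kappa$ and of $\kappa'$.
\end{proof}

\begin{proposition}\label{prop:link}
$\operatorname{Lk}^-(\kappa_0)$ is empty or contractible for every $\kappa_0$.
\end{proposition}
\begin{proof}
We use induction on the codimension of $\kappa_0$. For $\kappa\supsetneq\kappa_0$, let $m(\kappa)$ be the minimum of the strictly convex function $\xi\mapsto\frac12(\xi,\xi)-(w_\kappa,\xi)$ on the closed normal cone of $\kappa$ along $\kappa_0$. These functions agree on common faces. We have $m(\kappa)<0$ exactly when $\kappa$ has a vertex in $\operatorname{Lk}^-(\kappa_0)$. So the poset $P=\{m<0\}$ is homotopy equivalent to $\operatorname{Lk}^-(\kappa_0)$.

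For $\kappa\in P$, the minimum is attained at $w_{\pi(\kappa)}$ for a unique critical face $\pi(\kappa)$. The vectors $w_\kappa$ lie in a discrete set. Those of critical simplices are bounded, because $h\ge0$. So $m$ takes finitely many values on $P$.

Let $c$ be such a value. Replacing each $\kappa$ with $m(\kappa)=c$ by $\pi(\kappa)$ is an order-preserving, decreasing retraction of $\{m\le c\}$. Its image consists of $\{m<c\}$ and the critical simplices of value $c$, which are minimal elements. For such a simplex $\kappa$, a larger simplex has $m<c$ exactly when it has a vertex in $\operatorname{Lk}^-(\kappa)$. By induction, adding $\kappa$ does not change the homotopy type, unless $\kappa$ is balanced. In that case it adds an isolated point. So $P$ is homotopy equivalent to the discrete set of balanced critical simplices. By Proposition \ref{prop:unique}, this set has at most one element.
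\end{proof}

\begin{proposition}\label{prop:contr}
$X_Y$ is contractible.
\end{proposition}
\begin{proof}
The values of $h$ at vertices form a discrete subset of $[0,\infty)$. Let $c>0$ be one of them. The full subcomplex on the vertices with $h\le c$ is obtained from that with $h<c$ as follows. For each simplex $\kappa$ on which $h\equiv c$, in order of dimension, attach $\kappa*\operatorname{Lk}^-(\kappa)$ along $\partial\kappa*\operatorname{Lk}^-(\kappa)$. By Proposition \ref{prop:link}, this is a homotopy equivalence unless $\kappa$ is balanced.

Let $\kappa_0\subset\kappa$ be two simplices with $h\equiv c$. If $\kappa_0$ is balanced, then so is $\kappa$. Conversely, let $\kappa$ be balanced. As $w_\kappa=0$, Proposition \ref{prop:unique} shows that no balanced critical simplex contains $\kappa_0$. So $\kappa_0$ is balanced, by the proof of Proposition \ref{prop:link}. Hence the balanced simplices with $h\equiv c$ make up entire connected components of $\{h\le c\}$.

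It follows that $\Delta[a+1,b]\to\Delta[a,b]$ is a homotopy equivalence onto a union of components. By duality, so is $\Delta[a,b-1]\to\Delta[a,b]$ for $a\leq0<b$. Therefore the same holds for $\Delta[0,0]\to\Delta$. But $\Delta[0,0]$ is a simplex and $\Delta$ is connected. Now apply Lemma \ref{lem:nerve}.
\end{proof}

\subsection{All fibres}\label{sub:mult}

\begin{theorem}\label{thm:stab}
For every fibre $C$ of a relatively minimal elliptic surface, $\Stab(C)$ is connected and contractible.
\end{theorem}
\begin{proof}
For an irreducible non-multiple fibre see \cite{Br1,BK}; in the smooth case $\Lambda$ is the numerical Grothendieck group. Let $C$ be reducible and non-multiple. By Proposition \ref{prop:models}(4), no non-trivial even shift preserves $X_C$. So $\Stab(C)\cong\CC\times X_C$ by Corollary \ref{cor:conn}, and Proposition \ref{prop:contr} applies.

Now let $C=mF$, with $j:F\to C$ the inclusion. The curve $F$ has type $I_n$, so the theorem holds for it. We show that $\Stab(C)\cong\Stab(F)$; for a similar statement about smooth curves see \cite{Kaw}. The line bundle $L=\cO_C(-F)$ has finite order and lies in $\operatorname{Pic}^0(C)$.

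First, $\otimes L$ fixes every $\sigma\in\Stab(C)$. By continuity we may assume that $Z$ is rational, so that $\sA=\sP(0,1]$ is Noetherian \cite[Proposition 5.0.1]{AP}. We use the open heart property of constant families \cite{Po}: for a smooth curve $T$ and an object of $\mathsf{D^b_{coh}}(C\times T)$, the points of $T$ at which its derived fibre lies in $\sA$ form an open set. Join $\cO_C$ to $L$ by a family $L_t$ over a connected $T$. Given $E,E'\in\sA$, both $E\otimes L\otimes L_t^{-1}$ and $E'\otimes L_t^{-1}$ lie in $\sA$ for general $t$. So $\Hom^{<0}(E\otimes L,E')=0$. As $L$ has finite order, $\sA\otimes L=\sA$.

Next we argue as in \cite[\S2.1]{Po}. Let $\sU=\sP(>\phi)$. In the unbounded derived categories of quasi-coherent sheaves, $\sU$ and $j^*\sU$ generate cocomplete aisles. The sheaf $\cO_F$ has a resolution by powers of $L$, so $j_*j^*\sU$ lies in the first aisle. Hence $j_*$ is $t$-exact. It also reflects vanishing and bounded coherence. So the categories $j_*^{-1}\sP(\phi)$ define a stability condition on $F$ with the same central charge, which depends continuously on $\sigma$.

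If $E$ is stable, the natural map $E\otimes L\to E$ is nilpotent, hence zero. In a heart containing $E$, its cokernel is $j_*H^0(j^*E)$. So all stable objects come from $F$. Therefore $\Stab(C)\to\Stab(F)$ is an open embedding, and stable classes on $C$ are roots. Thus $\Stab(C)$, which is non-empty by slope stability, covers the same space of central charges as $\Stab(F)$. Since $\Stab(F)$ is connected, the embedding is onto.
\end{proof}

For any reducible fibre $C$, let $\mathcal P_0^+(C)$ be the component of the space of regular central charges which contains those of slope stability. Let $\operatorname{Aut}_0(C)$ be the group of auto-equivalences acting trivially on $\Lambda$. Let $\operatorname{Aut}_{\rm tri}(C)$ be the group of automorphisms of $C$ acting trivially on $\Lambda$, and $\operatorname{Pic}^0_{\rm tri}(C)$ the group of line bundles trivial on all $C_j$.

\begin{corollary}[Karube's conjecture]\label{cor:aut}
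The space $\Stab(C)$ is the universal cover of $\mathcal P_0^+(C)$, and
$$\operatorname{Aut}_0(C)\big/\bigl(\operatorname{Pic}^0_{\rm tri}(C)\rtimes\operatorname{Aut}_{\rm tri}(C)\bigr)\cong\pi_1\mathcal P_0^+(C).$$
\end{corollary}
\begin{proof}
By \cite[Theorem 1.1]{Ka}, the component of slope stability covers $\mathcal P_0^+(C)$. Its deck group is the stabiliser of that component in the group on the left. Now apply Theorem \ref{thm:stab}.
\end{proof}

We end with a $t$-structure which has no counterpart on an irreducible curve.

\begin{example}
Let $C$ be a cycle of four lines, with nothing contracted. Give $\eta_1,\dots,\eta_4$ the perversities $0,1,2,1$, and give each node the larger of the two adjacent values. Give the smooth closed points of $C_1,\dots,C_4$ the values $0,1,3,1$. The heart contains $\cO_z$ and $\cO_{z'}[-3]$ for smooth points $z\in C_1$ and $z'\in C_3$.

Suppose that this heart lies in $\sP[0,1]$ for some stability condition. Then $y(\delta)=0$, so both objects are semi-stable of phase $0$ or $1$. But by Corollary \ref{cor:conn}, Proposition \ref{prop:models}(4) and its dual, $\cO_z$ and $\cO_{z'}$ have the same phase. This is a contradiction. So the second family in Theorem \ref{thm:t} contains $t$-structures which are not obtained by dividing a slice of any stability condition.
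\end{example}

\end{document}
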